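\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[A Short Proof of the Determinantal Formulas]{A Short Proof of the Determinantal Formulas for Rational Perturbations of Multiple Orthogonality Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kozhan and Vaktn\"as extended Uvarov's determinantal formula to multiple orthogonal polynomials of type I and type II, and showed that an index is normal for the perturbed system exactly when the normalizing determinant is non-zero. We prove their theorems by one short argument, which covers both types, small indices, and zeros of any multiplicity. A rational perturbation $\Phi/\Psi$ multiplies a Hermite--Pad\'e polynomial by $\Phi$ and its remainder by $\Psi$. The determinantal formulas are Cramer's rule for the resulting divisibility conditions.
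\end{abstract}
\maketitle

\section{Introduction}

Let $P_n$ be the monic orthogonal polynomials of a positive measure $\mu$ on the real line. Take monic polynomials $\Phi$ and $\Psi$ with simple zeros $\bm z=(z_1,\dots,z_N)$ and $\bm w=(w_1,\dots,w_M)$, such that $\Phi/\Psi$ is finite and positive on the support of $\mu$. Christoffel \cite{Chr} (for $M=0$) and Uvarov \cite{Uva} found that the monic orthogonal polynomials of $(\Phi/\Psi)\mu$ are
\begin{equation}\label{eq:uvarov}
\wt P_n(x)=\frac{1}{D_n\Phi(x)}\det\begin{pmatrix}
P_{n+N}(x)&\cdots&P_{n-M}(x)\\
P_{n+N}(\bm z)&\cdots&P_{n-M}(\bm z)\\
Q_{n+N}(\bm w)&\cdots&Q_{n-M}(\bm w)
\end{pmatrix},\qquad n\ge M.
\end{equation}
Here $Q_k(w)=\int P_k(x)(x-w)^{-1}d\mu(x)$, the entries $P_k(\bm z)$ and $Q_k(\bm w)$ are columns of values, and $D_n$ is the minor of the top left entry. When $n<M$, Vandermonde columns take the place of the missing ones.

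Kozhan and Vaktn\"as \cite[Thms 3.1 and 3.3, Sect.\ 3.3]{KV} generalized \eqref{eq:uvarov} to every rational perturbation of a perfect system of moment functionals $(\mu_1,\dots,\mu_r)$, at every multi-index. They also proved that normality is equivalent to the non-vanishing of the analogue of $D_n$. Their proof verifies the orthogonality relations by partial fractions and then establishes the two directions of the criterion separately. This is done once for each type. Small indices require a further argument, based on an identity for the partial fraction coefficients, and multiple zeros require a modification of both arguments.

We give a single proof of all these statements. The idea is to carry along each polynomial together with its Hermite--Pad\'e remainder, and to let that remainder have an arbitrary polynomial part. The perturbation then acts on such pairs by multiplication (Lemma~\ref{lem:transfer}). The rows of the determinant test divisibility, and its columns form a basis of the space in which the products lie. No partial fractions occur, and the formula and both directions of the criterion are read off from one bijection. The Vandermonde columns are the pairs whose polynomial is zero, and the two types differ only in the sign of the multi-index. The proof uses nothing beyond linear algebra.

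Earlier formulas for multiple orthogonality concern one-step transforms \cite{ADMVA,BFM} and Christoffel transforms \cite{KVC}. Ma\~nas and Rojas \cite{MR1,MR2} treat matrix perturbations of mixed-type systems on the step-line by Gauss--Borel factorization. Recently Ma\~nas \cite{Man} obtained bordered determinants and a normality criterion by block elimination, in the much wider setting of bilateral perturbations on algebraic supports; divisibility is imposed through linear constraints there as well. For $r=1$, Krattenthaler \cite{Kra} derives \eqref{eq:uvarov} from a Hankel determinant identity.

Several of our ingredients are borrowed. The auxiliary functionals $\check\mu_j$, the admissible sequences, and the triangularity and dimension arguments in Lemma~\ref{lem:basis} come from \cite{KV}. Identity \eqref{eq:key} is the classical transformation rule for Stieltjes functions, see \cite{Zhe}. The Hermite--Pad\'e description of multiple orthogonality is standard \cite{Mah,VA}, and the two types are treated together through degree constraints in \cite{BL}. Polynomial matrices acting on Hermite--Pad\'e data are familiar from Schlesinger transformations \cite{MT}. Our contribution is to combine these so that the separate cases in \cite{KV} become one.

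Section~\ref{sec:prelim} sets up the Hermite--Pad\'e vectors and constructs bases of them. Section~\ref{sec:main} states and proves the two formulas. Section~\ref{sec:special} recovers \eqref{eq:uvarov} and checks a sign in which our statement differs from \cite{KV}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Moment Functionals and Cauchy Series}\hfill\\

A functional is a linear map $\nu\colon\mathbb C[x]\to\mathbb C$. Its product with a polynomial $f$ is defined by $(f\nu)[g]=(\nu f)[g]=\nu[fg]$. We work with formal series $\sum_{i\le i_0}c_iz^i$. The degree of such a series is the largest exponent that occurs in it, and $\deg0=-\infty$. Multiplication by a monic polynomial of degree $M$ raises the degree by $M$ and preserves the leading coefficient.

Let $\Psi$ be monic with zeros $\bm w=(w_1,\dots,w_M)$, repeated according to multiplicity, and let $\sigma_k$ be the number of $i<k$ with $w_i=w_k$. For a polynomial $f$ we write $f(\bm w)$ for the column with entries $f^{(\sigma_k)}(w_k)$, $k=1,\dots,M$. Thus
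\begin{equation}\label{eq:div}
f(\bm w)=0\iff\Psi\text{ divides }f.
\end{equation}
The same notation is used for the zeros of other polynomials. To a functional $\nu$ we attach a series and a polynomial,
\[
\cC\nu(z)=\sum_{p\ge0}\nu[x^p]z^{-p-1},\qquad
\cT_\Psi\nu(z)=\nu\left[\frac{\Psi(x)-\Psi(z)}{x-z}\right].
\]

\begin{lem}\label{lem:key}
We have
\begin{equation}\label{eq:key}
\Psi\,\cC\nu=\cC(\Psi\nu)+\cT_\Psi\nu,
\end{equation}
and the $k$-th entry of $(\cT_\Psi\nu)(\bm w)$ is $\nu\big[\sigma_k!\,\Psi(x)/(x-w_k)^{\sigma_k+1}\big]$.
\end{lem}

\begin{proof}
Both sides of \eqref{eq:key} are linear in $\Psi$. For $\Psi(x)=x^q$ the identity splits the sum $z^q\cC\nu$ into the terms with $p\ge q$ and those with $p<q$. For the second claim, differentiate $(\Psi(x)-\Psi(z))/(x-z)$ in $z$ at $w_k$, $\sigma_k$ times. The term $\Psi(z)/(x-z)$ contributes nothing, since $w_k$ is a zero of $\Psi$ of order greater than $\sigma_k$.
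\end{proof}

\subsection{Polynomials of Type I and Type II as Hermite--Pad\'e Vectors}\hfill\\

Let $\N=\{0,1,\dots\}$. For $\bm a\in\Z^r$ put $|\bm a|=a_1+\dots+a_r$, which may be negative. Inequalities between vectors are componentwise, and $\bm e_j$ are the unit vectors. Fix functionals $\bm\mu=(\mu_1,\dots,\mu_r)$ and $\bm n\in\N^r$. The type I conditions on $\bm A=(A^{(1)},\dots,A^{(r)})$ and the type II conditions on $P$ are
\begin{align}
&\deg A^{(j)}<n_j\quad(1\le j\le r), &&\textstyle\sum_j\mu_j[A^{(j)}x^p]=0\quad(0\le p\le|\bm n|-2),\label{eq:I}\\
&\deg P\le|\bm n|, &&\mu_j[Px^p]=0\quad(0\le p<n_j,\ 1\le j\le r).\label{eq:II}
\end{align}
A solution is \emph{normalized} if $\sum_j\mu_j[A^{(j)}x^{|\bm n|-1}]=1$, respectively if $P$ is monic of degree $|\bm n|$. Let $H_{\bm n}$ be the square matrix with entries $\mu_j[x^{p+q}]$, with rows indexed by the pairs $(j,p)$, $0\le p<n_j$, and columns by $0\le q<|\bm n|$. The index $\bm n$ is \emph{normal} if $H_{\bm n}$ is invertible; in particular $\bm 0$ is normal. The system is \emph{perfect} if all indices are normal. At a normal index there are unique normalized solutions $\bm A_{\bm n}$ (for $\bm n\ne\bm0$) and $P_{\bm n}$, since they solve linear systems with matrices $H_{\bm n}^T$ and $H_{\bm n}$. By convention $\bm A_{\bm 0}=\bm 0$.

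To treat both types at once, we regard $\bm\mu$ as a row for type I and as a column for type II.

\begin{defn}
A \emph{Hermite--Pad\'e vector} of $\bm\mu$ is a pair $Y=(U,E)$ with
\[
E=\cC(\bm\mu U)-G,
\]
where $U$ and $G$ are arbitrary columns of polynomials of the appropriate sizes, and $\cC$ acts entrywise.
\end{defn}

Note that $-G$ is the polynomial part of $E$, so it depends linearly on $Y$. We label the $r+1$ components of $Y$ as $Y_0,\dots,Y_r$ and attach a sign $\eps$ to each type:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
&U&Y_0&Y_j\ \ (1\le j\le r)&\eps\\ \hline
\text{type I}&(A^{(1)},\dots,A^{(r)})^T&\cC\big(\sum_jA^{(j)}\mu_j\big)-G&A^{(j)}&+1\\
\text{type II}&P&P&\cC(P\mu_j)-G_j&-1
\end{array}
\]
For $\bm a\in\Z^r$ and $t\in\Z$ consider the space of Hermite--Pad\'e vectors
\[
V(\bm a,t)=\{Y:\ \deg Y_0<t,\ \ \deg Y_j<a_j\ \text{ for }1\le j\le r\}.
\]
For $k\in\N$, the condition $\deg(\cC\nu-G)<-k$ says that $G=0$ and $\nu[x^p]=0$ for $p<k$. With $\bm a=\eps\bm n$, the definitions above therefore read as follows, for either type.
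\begin{itemize}
\item[(A)] $V(\bm a,1-|\bm a|)$ consists of the solutions $U$ of \eqref{eq:I}, respectively \eqref{eq:II}, taken with $G=0$. A solution is normalized when the coefficient of $z^{-|\bm a|}$ in $Y_0$ is $1$. (For type I we assume $\bm n\ne\bm 0$ here.)
\item[(B)] $V(\bm a,-|\bm a|)$ is isomorphic to the kernel of $H_{\bm n}^T$, respectively $H_{\bm n}$. So it is zero if and only if $\bm n$ is normal.
\end{itemize}
For a normal $\bm n$, let $Y^{\bm n}\in V(\bm a,1-|\bm a|)$ be the normalized vector. For type I and $\bm n=\bm 0$ we take $U=0$ and $G=-1$, so that in this case too the coefficient of $z^{-|\bm a|}$ in $Y^{\bm n}_0$ is $1$.

\subsection{Bases Along Admissible Sequences}\hfill\\

The following is the notion of admissibility from \cite{KV}. It includes all monotone lattice paths from $\bm m$ to $\bm l$. The sequences go upwards for type I and downwards for type II.

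\begin{defn}
Let $\bm m,\bm l\in\N^r$ with $\eps\bm m\le\eps\bm l$, and put $d=\eps(|\bm l|-|\bm m|)$. A sequence $\bm m=\bm m_0,\bm m_1,\dots,\bm m_d$ is \emph{admissible from $\bm m$ towards $\bm l$} if $\eps\bm m\le\eps\bm m_i\le\eps\bm l$ for all $i$, and each $i\ge1$ has a coordinate $j$ such that $\eps(\bm m_h)_j<\eps(\bm m_i)_j$ for all $h<i$.
\end{defn}

\begin{lem}\label{lem:basis}
If $\bm\mu$ is perfect and the sequence is admissible, then $Y^{\bm m_0},\dots,Y^{\bm m_d}$ is a basis of $V(\eps\bm l,1-\eps|\bm m|)$. The coefficient of $z^{-\eps|\bm m|}$ in $Y_0^{\bm m_i}$ is $1$ for $i=0$ and $0$ for $i\ge1$.
\end{lem}

\begin{proof}
Put $\bm b_i=\eps\bm m_i$. We have $Y^{\bm m_i}\in V(\bm b_i,1-|\bm b_i|)$ and $\bm b_i\le\eps\bm l$, and $|\bm b_i|>|\bm b_0|$ for $i\ge1$. So the vectors lie in the stated space, and the last claim holds. Setting $d+1$ coefficients equal to zero cuts this space down to $V(\bm b_0,-|\bm b_0|)$, which is zero by (B). Hence its dimension is at most $d+1$.

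It remains to prove independence. Let $i\ge1$, let $j$ be its coordinate, and put $\bm b=\bm b_i-\bm e_j$. Then $\eps\bm m\le\bm b\le\eps\bm l$, so $\eps\bm b\in\N^r$. By (B), the non-zero vector $Y^{\bm m_i}$ is not in $V(\bm b,-|\bm b|)=V(\bm b_i-\bm e_j,1-|\bm b_i|)$. This means that $\deg Y^{\bm m_i}_j=b_j$. For $h<i$ we have $\deg Y_j^{\bm m_h}<(\bm b_h)_j\le b_j$, so $Y^{\bm m_i}$ is not a combination of the earlier vectors.
\end{proof}

\section{Main Results}\label{sec:main}

Throughout this section $\bm\mu$ is perfect and all perturbing polynomials are monic. They may have multiple zeros and common zeros. An empty determinant equals $1$.

\subsection{The Type I Formula}\label{ss:I}\hfill\\

Let $\Psi\wt\mu_j=\Phi_j\mu_j$ for $j=1,\dots,r$, where $\Psi$ has $M$ zeros $\bm w$ and $\Phi_j$ has $N_j$ zeros $\bm z_j$. Choose any functionals $\check\mu_j$ with $\Phi_j\check\mu_j=\wt\mu_j$. They exist because this condition prescribes $\check\mu_j$ only on the multiples of $\Phi_j$. Put
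\[
B_{\bm m}=\cT_\Psi\Big(\sum_jA_{\bm m}^{(j)}\check\mu_j\Big).
\]
By Lemma~\ref{lem:key}, the entries of $B_{\bm m}(\bm w)$ are the numbers used in \cite{KV}. At a simple zero, for instance, $B_{\bm m}(w_k)=\sum_j\check\mu_j[A_{\bm m}^{(j)}\Psi/(x-w_k)]$.

Given $\bm n\ne\bm0$, let $\bm N=(N_1,\dots,N_r)$ and $d=|\bm N|+M$, and choose pairs $(\bm A_i,B_i)$, $0\le i\le d$, as follows.
\begin{itemize}
\item If $|\bm n|>M$, take any $\bm m\in\N^r$ with $\bm m\le\bm n+\bm N$ and $|\bm m|=|\bm n|-M$, and an admissible sequence $\bm m_0,\dots,\bm m_d$ from $\bm m$ towards $\bm n+\bm N$. Put $(\bm A_i,B_i)=(\bm A_{\bm m_i},B_{\bm m_i})$.
\item If $|\bm n|\le M$, let $s=M-|\bm n|$ and take an admissible sequence $\bm m_s,\dots,\bm m_d$ from $\bm 0$ towards $\bm n+\bm N$. Put $(\bm A_i,B_i)=(\bm 0,-z^{s-i})$ for $i\le s$ and $(\bm A_i,B_i)=(\bm A_{\bm m_i},B_{\bm m_i})$ for $i>s$.
\end{itemize}

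\begin{thm}[Kozhan--Vaktn\"as]\label{thm:I}
The functions
\begin{equation}\label{eq:detI}
\wt A^{(j)}(x)=\frac1{\Phi_j(x)}\det\begin{pmatrix}
A_0^{(j)}(x)&\cdots&A_d^{(j)}(x)\\
A_0^{(1)}(\bm z_1)&\cdots&A_d^{(1)}(\bm z_1)\\
\vdots&&\vdots\\
A_0^{(r)}(\bm z_r)&\cdots&A_d^{(r)}(\bm z_r)\\
B_0(\bm w)&\cdots&B_d(\bm w)
\end{pmatrix},\qquad j=1,\dots,r,
\end{equation}
are polynomials satisfying \eqref{eq:I} for $\wt{\bm\mu}$ at $\bm n$. Let $D$ be the minor of the top left entry. Then $\bm n$ is normal for $\wt{\bm\mu}$ if and only if $D\ne0$, and in that case $\wt{\bm A}/D$ is the normalized type I polynomial.
\end{thm}

\subsection{The Type II Formula}\label{ss:II}\hfill\\

Let $\Psi_j\wt\mu_j=\Phi\mu_j$ for $j=1,\dots,r$, where $\Phi$ has $N$ zeros $\bm z$ and $\Psi_j$ has $M_j$ zeros $\bm w_j$. Choose any $\check\mu_j$ with $\Phi\check\mu_j=\wt\mu_j$, and define $\bm Q_{\bm m}=(Q^{(1)}_{\bm m},\dots,Q^{(r)}_{\bm m})$ by
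\[
Q^{(j)}_{\bm m}=\cT_{\Psi_j}(P_{\bm m}\check\mu_j).
\]
Again Lemma~\ref{lem:key} identifies $Q^{(j)}_{\bm m}(\bm w_j)$ with the entries used in \cite{KV}.

Given $\bm n\in\N^r$, let $\bm M=(M_1,\dots,M_r)$, $d=N+|\bm M|$, and $l_j=\max(n_j-M_j,0)$. Take any $\bm m\ge\bm l$ with $|\bm m|=|\bm n|+N$, and an admissible sequence $\bm m_0,\dots,\bm m_s$ from $\bm m$ towards $\bm l$. Put $(P_i,\bm Q_i)=(P_{\bm m_i},\bm Q_{\bm m_i})$ for $i\le s$. There remain $d-s=\sum_j\max(M_j-n_j,0)$ pairs $(P_i,\bm Q_i)$ with $s<i\le d$. For these take
\[
(0,z^q\bm e_j),\qquad 1\le j\le r,\quad 0\le q<M_j-n_j,
\]
in any order. They produce the Vandermonde blocks of \cite{KV}, and are absent when $\bm n\ge\bm M$.

\begin{thm}[Kozhan--Vaktn\"as]\label{thm:II}
The function
\begin{equation}\label{eq:detII}
\wt P(x)=\frac1{\Phi(x)}\det\begin{pmatrix}
P_0(x)&\cdots&P_d(x)\\
P_0(\bm z)&\cdots&P_d(\bm z)\\
Q_0^{(1)}(\bm w_1)&\cdots&Q_d^{(1)}(\bm w_1)\\
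\vdots&&\vdots\\
Q_0^{(r)}(\bm w_r)&\cdots&Q_d^{(r)}(\bm w_r)
\end{pmatrix}
\end{equation}
is a polynomial satisfying \eqref{eq:II} for $\wt{\bm\mu}$ at $\bm n$. Let $D$ be the minor of the top left entry. Then $\bm n$ is normal for $\wt{\bm\mu}$ if and only if $D\ne0$, and in that case $\wt P/D$ is the normalized type II polynomial.
\end{thm}

\subsection{Proof of Both Formulas}\hfill\\

Put $\bm\Phi=\diag(\Phi_1,\dots,\Phi_r)$ and $\bm\Psi=\Psi$ for type I, and $\bm\Phi=\Phi$ and $\bm\Psi=\diag(\Psi_1,\dots,\Psi_r)$ for type II. In both cases the hypotheses read
\[
\bm\Psi\wt{\bm\mu}=\bm\mu\bm\Phi,\qquad\check{\bm\mu}\bm\Phi=\wt{\bm\mu}.
\]
For a Hermite--Pad\'e vector $Y=(U,\,\cC(\bm\mu U)-G)$ of $\bm\mu$, define
\[
S=\cT_{\bm\Psi}(\check{\bm\mu}U)+G,\qquad
L(Y)=\begin{pmatrix}U(\bm z)\\ S(\bm w)\end{pmatrix}\in\mathbb C^d.
\]
Here all operations are entrywise, each entry of $U$ or $S$ being paired with the corresponding diagonal entry of $\bm\Phi$ or $\bm\Psi$. The map $L$ is linear. By \eqref{eq:div}, $L(Y)=0$ says that $\bm\Phi$ divides $U$ and $\bm\Psi$ divides $S$.

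\begin{lem}\label{lem:transfer}
The map $(\wt U,\wt E)\mapsto(\bm\Phi\wt U,\bm\Psi\wt E)$ is a bijection from the Hermite--Pad\'e vectors of $\wt{\bm\mu}$ onto $\ker L$.
\end{lem}

\begin{proof}
The map is clearly injective. If $U=\bm\Phi\wt U$, then $\check{\bm\mu}U=\wt{\bm\mu}\wt U$ and $\bm\mu U=\bm\Psi\wt{\bm\mu}\wt U$, so \eqref{eq:key} gives
\[
\cC(\bm\mu U)-G=\bm\Psi\,\cC(\wt{\bm\mu}\wt U)-S.
\]
The right-hand side equals $\bm\Psi\big(\cC(\wt{\bm\mu}\wt U)-\wt G\big)$ if and only if $S=\bm\Psi\wt G$. Thus every element of $\ker L$ is an image. Conversely, given $\wt U$ and $\wt G$, the choice $G=\bm\Psi\wt G-\cT_{\bm\Psi}(\check{\bm\mu}U)$ shows that the image lies in $\ker L$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:I} and~\ref{thm:II}]
Let $\bm a=\eps\bm n$, write $\wt V$ for the spaces $V$ of the system $\wt{\bm\mu}$, and put
\[
W=V(\bm n+\bm N,\,1-|\bm n|+M)\ \text{ (type I)},\qquad
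W=V(\bm M-\bm n,\,1+|\bm n|+N)\ \text{ (type II)}.
\]
For $Y\in W$, let $\lambda(Y)$ be the coefficient in $Y_0$ of the highest power of $z$ that $W$ allows. The map of Lemma~\ref{lem:transfer} multiplies each component by a monic polynomial. It therefore restricts to an isomorphism
\begin{equation}\label{eq:iso}
\wt V(\bm a,1-|\bm a|)\ \longrightarrow\ W\cap\ker L,
\end{equation}
under which the coefficient of $z^{-|\bm a|}$ in $\wt Y_0$ becomes $\lambda(Y)$.

\emph{The columns are a basis.} To the $i$-th column of \eqref{eq:detI} or \eqref{eq:detII} we attach a Hermite--Pad\'e vector $Y^i$. For a column built from multiple orthogonal polynomials we take $Y^i=Y^{\bm m_i}$, which has $G=0$. For a column built from a monomial we take $U=0$ and $G=B_i$, respectively $G=\bm Q_i$. In every case, $L(Y^i)$ is the part of that column below the first row. We claim that
\begin{equation}\label{eq:claim}
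Y^0,\dots,Y^d\text{ is a basis of }W,\qquad\lambda(Y^0)=1,\qquad\lambda(Y^i)=0\ \ (i\ge1).
\end{equation}
If $|\bm n|>M$ (type I) or $\bm n\ge\bm M$ (type II), this is Lemma~\ref{lem:basis}. Otherwise, that lemma gives the basis $Y^s,\dots,Y^d$ of $V(\bm n+\bm N,1)$, respectively the basis $Y^0,\dots,Y^s$ of $V(-\bm l,1+|\bm m|)$. The space $W$ differs from this one only by allowing more non-negative powers in $E$. These are $z,\dots,z^s$ for type I, and $z^q\bm e_j$ with $0\le q<M_j-n_j$ for type II. Since $G$ is arbitrary, each of these monomials, paired with $U=0$, is itself a Hermite--Pad\'e vector, and up to sign these vectors are the remaining $Y^i$. So they complete the basis. For type I, $\lambda$ is the coefficient of $z^s$, while $Y_0^i=z^{s-i}$ for $i\le s$ and $\deg Y_0^i<0$ for $i>s$. For type II, the added vectors have $Y_0=0$. This proves \eqref{eq:claim}.

\emph{Cramer's rule.} Expanding along the first row, define
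\[
Y=\det\begin{pmatrix}Y^0&\cdots&Y^d\\ L(Y^0)&\cdots&L(Y^d)\end{pmatrix}\in W.
\]
Each entry of $L(Y)$ is a determinant with a repeated row, so $L(Y)=0$. By \eqref{eq:claim}, $\lambda(Y)=D$. Hence $Y$ is the image under \eqref{eq:iso} of a vector $(\wt U,\wt E)$, and $\wt U=\bm\Phi^{-1}U$ is exactly \eqref{eq:detI} or \eqref{eq:detII}. By (A), $\wt U$ satisfies the degree and orthogonality conditions, and $\wt U/D$ is normalized if $D\ne0$.

Finally, \eqref{eq:iso} maps $\wt V(\bm a,-|\bm a|)$ onto $W\cap\ker\lambda\cap\ker L$. By \eqref{eq:claim} this is the kernel of $L$ on the space with basis $Y^1,\dots,Y^d$, that is, the kernel of the square matrix $\big(L(Y^1)\ \cdots\ L(Y^d)\big)$ whose determinant is $D$. By (B), $\bm n$ is normal for $\wt{\bm\mu}$ if and only if $D\ne0$.
\end{proof}

\begin{rem}
The last paragraph proves slightly more than the criterion. For either type, the matrix defining $D$ has the same nullity as the moment matrix $H_{\bm n}$ of $\wt{\bm\mu}$.
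\end{rem}

\subsection{Arbitrary Rational Perturbations}\hfill\\

As observed in \cite{KV}, the two theorems cover all perturbations $\Psi_j\wt\mu_j=\Phi_j\mu_j$, $j=1,\dots,r$. For type I, multiply the $j$-th relation by $\lcm(\Psi_1,\dots,\Psi_r)/\Psi_j$ and apply Theorem~\ref{thm:I}. For type II, multiply it by $\lcm(\Phi_1,\dots,\Phi_r)/\Phi_j$ and apply Theorem~\ref{thm:II}. Any multiple zeros created in this way are already allowed above. Finitely many added point masses are included as well, since the relation is restored on multiplying $\Phi_j$ and $\Psi_j$ by a polynomial vanishing at those points.

\section{Special Cases}\label{sec:special}

\subsection{Uvarov's Formula}\hfill\\

In the setting of \eqref{eq:uvarov}, take $r=1$ and $d\check\mu=d\mu/\Psi$. Lemma~\ref{lem:key} gives $Q_m(w_k)=\int P_m(x)(x-w_k)^{-1}d\mu(x)$. For $n\ge M$ the only admissible sequence is $n+N,\dots,n-M$, and Theorem~\ref{thm:II} becomes \eqref{eq:uvarov}.

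\subsection{Type I Polynomials with $|\bm n|\le M$}\hfill\\

The arXiv version of \cite[Thm 3.1]{KV} uses $+z^{s-i}$ where we have $B_i=-z^{s-i}$. That choice multiplies \eqref{eq:detI} by $(-1)^{s+1}$ and $D$ by $(-1)^s$. The orthogonality relations and the normality criterion are unaffected, but the normalized polynomial is then $-\wt{\bm A}/D$.

The smallest example confirms this. Let $r=n=M=1$ and $\Phi=1$, so that $\check\mu=\wt\mu$, $A_1=1/\mu[1]$, and $B_1=\wt\mu[1]/\mu[1]$. With $B_0=-1$ we get
\[
\frac{\wt A}{D}=\frac1{B_1}\det\begin{pmatrix}0&A_1\\-1&B_1\end{pmatrix}=\frac1{\wt\mu[1]},
\]
as the normalization requires, whereas $B_0=+1$ gives $-1/\wt\mu[1]$.

\end{document}
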